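# A short proof that parallel privatization is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that, for data with independent components and a componentwise private feature, every privacy mechanism can be replaced by a componentwise one with the same leakage and at least the same utility for every task. We give a short, self-contained proof. It extracts one number per component from the given mechanism and uses it as the bias of a coin. Their linear program for the optimal tradeoff follows by a change of variables. With a second coin, the argument also preserves the released rate, which proves a conjecture of Liu and Wang.

## 1. Introduction

Let $X=(X_1,\dots,X_N)$ have independent components with finite alphabets. The private feature is $S=(S_1,\dots,S_N)$, where $S_i=f_i(X_i)$. For $A\subseteq[N]=\{1,\dots,N\}$, write $X_A=(X_i)_{i\in A}$. Write $X_{<i}=(X_1,\dots,X_{i-1})$, and use the same notation for $S$.

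A *mechanism* is a channel from $X$ to an output $Y$. Its *leakage* is $I(S;Y)$, its *utility* for the task $A$ is $I(X_A;Y)$, and its *rate* is $I(X;Y)$. It is *parallel* if $Y=(Y_1,\dots,Y_N)$ and $p_{Y|X}=\prod_i p_{Y_i|X_i}$.

The main theorem of Liu and Wang [1, Theorem 1] is the following. We state it for all tasks at once.

> **Theorem 1.** For every mechanism $Y$ there is a parallel mechanism $Y'$ such that
> $$I(S;Y')=I(S;Y)\qquad\text{and}\qquad I(X_A;Y')\ge I(X_A;Y)\quad\text{for all }A\subseteq[N].$$

### The known proof

The proof in [1, Section IV-A] builds $Y'$ from the full law of $Y$, in four steps.

1. It constructs auxiliary variables $U_i$ on $\mathcal Y\times\mathcal S_1\times\dots\times\mathcal S_{i-1}$, with $p_{U_i|S_i}=p_{S_{<i},Y|S_i}$, and a joint law for $(U,X,S,Y)$.
2. It verifies a Markov property and an independence property of that law, and deduces $I(S;U)=I(S;Y)$.
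3. It applies the functional representation lemma to $X_i$ and the pair $(U_i,S_i)$, obtaining a second layer of variables $Z_i$.
4. It computes the leakage and utilities of $Y'=(U,Z)$ by eliminating $Z$ and then $U$.

Zamani, Oechtering and Skoglund [2] use the same two layers to obtain bounds for non-deterministic private features. For the exact result in the deterministic case they invoke Theorem 1. I know of no other proof.

### What is new

- **A simpler proof of Theorem 1** (Section 2). The layer $U$ is unnecessary, and so is everything needed to construct, analyse and eliminate it. The new mechanism comes from an explicit family fixed in advance, and depends on $Y$ only through $N$ numbers. The proof uses only basic properties of entropy, chiefly the chain rule and the fact that conditioning does not increase entropy.
- **A proof of the rate conjecture** (Section 4). Liu and Wang conjecture that parallel mechanisms also minimize the rate among mechanisms of minimum leakage [1, Sections VI–VII]. We show more: one can add $I(X;Y')=I(X;Y)$ to the conclusion of Theorem 1. I have not found an earlier proof of the conjecture.

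### Credit

The individual ingredients are known. The random table below is the standard explicit form of a functional representation [3, Appendix B], called *canonical* in [4]. See [5] for functional representations in privacy.

Tossing a coin between a leakage-free output and the raw data is how Liu and Wang solve the one-component problem, *after* proving Theorem 1. The inequalities in (3) below are the last steps of their utility calculation. The observation here is that these two pieces already prove the theorem.

Releasing a functional representation together with a randomly erased secret is the idea of the extended functional representation lemma of [6]. In Section 4 we erase both.

## 2. Proof of Theorem 1

**Lemma 2.** For each $i$ and each $h\in[0,H(S_i)]$ there is a channel from $X_i$ to an output $W$ with
$$H(X_i\mid W)=H(S_i\mid W)=h.$$

*Proof.* Hide $X_i$ among decoys in a table $T$ with one entry $T(s)$ for each value $s$ in the support of $S_i$. Put $X_i$ in position $S_i$, and fill every other position $s$ with an independent sample from $p_{X_i|S_i=s}$. Conditioned on any value of $S_i$, the table has the same law $\prod_s p_{X_i|S_i=s}$. Hence
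$$T\text{ is independent of }S_i,\qquad X_i=T(S_i).\tag{1}$$

Write $h=pH(S_i)$ with $p\in[0,1]$. Toss an independent coin and announce its outcome. With probability $p$ release $T$, and otherwise release $X_i$. Given either output, $X_i$ and $S_i$ determine each other. Therefore
$$H(X_i\mid W)=H(S_i\mid W)=pH(S_i\mid T)=h.\qquad\square$$

*Proof of Theorem 1.* Put $h_i=H(S_i\mid S_{<i},Y)\in[0,H(S_i)]$. Obtain $Y_i'$ from $X_i$ by Lemma 2 with $h=h_i$, using independent randomness for each $i$. Then $Y'$ is parallel and the pairs $(X_i,Y_i')$ are independent. By the chain rule,
$$H(S\mid Y')=\sum_{i=1}^N h_i=H(S\mid Y).\tag{2}$$
For every $A\subseteq[N]$,
$$H(X_A\mid Y')=\sum_{i\in A}h_i\le\sum_{i\in A}H(S_i\mid S_{A\cap[i-1]},Y)=H(S_A\mid Y)\le H(X_A\mid Y).\tag{3}$$
The first inequality drops conditioning, and the second holds because $S_A$ is a function of $X_A$. Subtract (2) from $H(S)$ and (3) from $H(X_A)$. $\square$

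This completes the proof of the main theorem. The remaining sections give consequences and a strengthening.

## 3. The optimal tradeoff

In [1], the optimal tradeoff requires further steps: the problem is decomposed, each component problem is solved, and the solutions are recombined. Here the mechanisms are already explicit, so the answer can be read off.

Fix tasks $A_1,\dots,A_K$ and demands $\gamma_k\le H(X_{A_k})$. Larger demands cannot be met. Let $L^*$ be the least leakage of a mechanism with $I(X_{A_k};Y)\ge\gamma_k$ for all $k$. Put
$$\tau_i=H(X_i)-H(S_i)=H(X_i\mid S_i).$$

**Corollary 3.** The least leakage is attained by a parallel mechanism and equals
$$L^*=\min\Big\{\sum_i(\alpha_i-\tau_i)\ :\ \tau_i\le\alpha_i\le H(X_i)\ \ \forall i,\quad \sum_{i\in A_k}\alpha_i\ge\gamma_k\ \ \forall k\Big\}.\tag{4}$$

*Proof.* By Section 2 it suffices to optimize over products of the channels in Lemma 2, with parameters $h_i\in[0,H(S_i)]$. Substitute $\alpha_i=H(X_i)-h_i$. Such a product has leakage $\sum_i(\alpha_i-\tau_i)$ and utility $\sum_{i\in A}\alpha_i$ for the task $A$. $\square$

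For one component and one demand $\gamma\le H(X_1)$, this gives $L^*=\max\{0,\gamma-\tau_1\}$. That is the privacy funnel formula of [1, Theorem 2].

Program (4) is that of [1, Corollary 2], except that the bounds $\alpha_i\le H(X_i)$ are not printed there. They are needed. Let $S=X$ consist of three fair bits, with tasks $\{1,2\}$ and $\{1,3\}$, each demanding 2 bits. The output must determine $X$, so $L^*=3$. Without the upper bounds, $\alpha=(2,0,0)$ would give the value 2.

## 4. A second coin preserves the rate

**Theorem 4.** For every mechanism $Y$ there is a parallel mechanism $Y'$ such that
$$I(S;Y')=I(S;Y),\qquad I(X;Y')=I(X;Y),$$
and $I(X_A;Y')\ge I(X_A;Y)$ for all $A\subseteq[N]$.

*Proof.* First let $h_i\in[0,H(S_i)]$ and $g_i\in[0,\tau_i]$ be arbitrary. Write $h_i=p_iH(S_i)$ and $g_i=q_i\tau_i$ with $p_i,q_i\in[0,1]$. Let $T_i$ be the table of Lemma 2 for component $i$. Form $Y_i'$ from the pair $(S_i,T_i)$ by replacing $S_i$ with an erasure symbol with probability $p_i$, and $T_i$ with an erasure symbol with probability $q_i$. All coins and decoys are drawn independently.

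By (1), the table alone reveals nothing about $S_i$, while the table and $S_i$ together reveal $X_i$. Thus
$$H(S_i\mid Y_i')=p_iH(S_i)=h_i,\qquad H(X_i\mid S_i,Y_i')=q_iH(X_i\mid S_i)=g_i.$$
Since the pairs $(X_i,Y_i')$ are independent,
$$H(S\mid Y')=\sum_i h_i,\qquad H(X_A\mid Y')=\sum_{i\in A}(h_i+g_i).\tag{5}$$

Now choose
$$h_i=H(S_i\mid S_{<i},Y),\qquad g_i=H(X_i\mid X_{<i},S,Y).$$
These lie in the required intervals because conditioning does not increase entropy. By the chain rule, $\sum_i h_i=H(S\mid Y)$ and $\sum_i g_i=H(X\mid S,Y)$. These two sums add up to $H(X\mid Y)$. By (5), leakage and rate are both preserved.

Finally, dropping conditioning as in (3) gives
$$\sum_{i\in A}h_i+\sum_{i\in A}g_i\le H(S_A\mid Y)+H(X_A\mid S_A,Y)=H(X_A\mid Y).$$
By (5), no utility decreases. $\square$

**Corollary 5.** A mechanism with rate at most $R$, leakage at most $L$ and utilities $I(X_{A_k};Y)\ge\gamma_k$ exists if and only if there are $\ell_i\in[0,H(S_i)]$ and $u_i\in[0,\tau_i]$ with
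$$\sum_i(\ell_i+u_i)\le R,\qquad \sum_i\ell_i\le L,\qquad \sum_{i\in A_k}(\ell_i+u_i)\ge\gamma_k\quad\forall k.$$
When it exists, it can be taken to be parallel.

*Proof.* By the proof of Theorem 4, it suffices to consider the mechanisms in (5). Substitute $\ell_i=H(S_i)-h_i$ and $u_i=\tau_i-g_i$. $\square$

So at every feasible leakage budget $L$, the minimum rate is the value of a linear program and is attained by a parallel mechanism. The case $L=L^*$ is the conjecture of [1].

Rate and leakage can conflict, so it matters that Theorem 4 preserves both at once. Take three fair bits with $S_1=X_1$ and $S_2,S_3$ constant. Let the tasks $\{1,2\}$ and $\{1,3\}$ each demand 1 bit. For $0\le L\le1$, Corollary 5 gives the minimum rate $2-L$.

We also recover the partial result [1, Theorem 3]: with leakage budget $L^*$ and the extra demands $I(X_i;Y)\ge\tau_i$, the minimum rate is $L^*+\sum_i\tau_i$. Indeed, add these singleton tasks in Corollary 5. Then $\alpha_i=\ell_i+u_i$ is feasible in (4), so
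$$R\ge\sum_i\alpha_i\ge L^*+\sum_i\tau_i.$$
The optimal mechanism of Corollary 3 meets the extra demands and attains equality.

## 5. Scope

The given output $Y$ may take values in any measurable space, since it enters only through conditional entropies. The alphabet of $Y'$ is finite and does not depend on $Y$. The proofs also apply to countably valued $X_i$ of finite entropy, provided the table is allowed countably many entries.

Liu and Wang also prove a separate variant for a differential-privacy measure of leakage [1, Proposition 1]. We do not treat it here. Our mechanisms may reveal $S_i$ outright with positive probability, so they are unsuitable for that measure.

## References

[1] T.-Y. Liu and I-H. Wang, "Robust privatization with multiple tasks and the optimal privacy-utility tradeoff," arXiv:2010.10081. Numbering refers to the journal-length version. A preliminary version was presented at the 2020 IEEE Information Theory Workshop.

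[2] A. Zamani, T. J. Oechtering and M. Skoglund, "Multi-user privacy mechanism design with non-zero leakage," arXiv:2211.15525, 2022.

[3] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[4] S. E. Coban, Y. Y. Shkel and E. Telatar, "Structure and complexity of perfect functional representations," arXiv:2611.25094, 2026.

[5] Y. Y. Shkel, R. S. Blum and H. V. Poor, "Secrecy by design with applications to privacy and compression," *IEEE Transactions on Information Theory*, vol. 67, no. 2, 2021.

[6] A. Zamani, T. J. Oechtering and M. Skoglund, "Bounds for privacy-utility trade-off with non-zero leakage," arXiv:2201.08738, 2022. See also the extended treatment in arXiv:2212.12475.
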